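# Subadditivity of analytic rank by exchanging two averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lovett proved that the analytic rank of tensors over a finite field is subadditive. He also proved that it is at most the partition rank, and at least a constant times the size of any independent set. We give a shorter, self-contained proof of these theorems at full strength. Subadditivity is trivial for linear forms, and one exchange of averages carries it from order $d-1$ to order $d$. No auxiliary lemma or auxiliary tensor is needed.

## 1. The theorems and their known proofs

Let $\mathbb F$ be a field with $q$ elements, $\chi$ a nontrivial additive character of $\mathbb F$, and $V=\mathbb F^n$. A *tensor of order $d$* is a multilinear form $T:V^d\to\mathbb F$. Following Gowers and Wolf [GW], put
$$
\operatorname{bias}(T)=\mathbb E_{x\in V^d}\,\chi(T(x)),\qquad \operatorname{arank}(T)=-\log_q\operatorname{bias}(T).
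$$
A nonzero linear form takes every value equally often. Hence
$$
\text{a linear form has bias $1$ if it is zero, and bias $0$ otherwise.}\tag{1}
$$
We set $-\log_q 0=\infty$. For $d\ge2$, averaging over the first variable gives
$$
\operatorname{bias}(T)=\Pr_{y\in V^{d-1}}\big[T(\cdot,y)\equiv0\big]>0.\tag{2}
$$

The *partition rank* $\operatorname{prank}(T)$ is the least number of terms needed to write $T$ as a sum of products $PQ$, where $P$ and $Q$ are multilinear forms in complementary nonempty sets of the $d$ variables. By definition it is at most the slice rank and the ordinary tensor rank. A set $A\subseteq[n]$ is *independent* in $T$ if, for $i_1,\dots,i_d\in A$, the coefficient $T(e_{i_1},\dots,e_{i_d})$ is nonzero exactly when $i_1=\dots=i_d$.

The following are Lovett's main results [L, Theorems 1.5 and 1.7].

**Theorem A.** For all tensors $T,S:V^d\to\mathbb F$,
$$\operatorname{arank}(T+S)\le\operatorname{arank}(T)+\operatorname{arank}(S).$$

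**Theorem B.** Let $T$ be a tensor of order $d\ge2$.

(i) $\operatorname{arank}(T)\le\operatorname{prank}(T)$.

(ii) If $A$ is independent in $T$, then $\operatorname{arank}(T)\ge c|A|$, where $c=c(d,q)$ satisfies $c\ge2^{-d}$ and $c\ge1-\frac{\log(d-1)}{\log q}$.

Gowers and Wolf had proved Theorem A with an extra factor $2^d$. Kazhdan and Ziegler [KZ, Lemma 2.2] obtained Theorem B(i) independently.

### Known proofs

I know of two routes to Theorem A.

*Shifting and expanding.* Lovett writes $\operatorname{bias}(T)\operatorname{bias}(S)$ as the bias of $T(x)+S(x+y)$. He expands $S(x+y)$ into $2^d$ terms and fixes a good $y$. He then applies a separate lemma: the bias of a multiaffine form is, in absolute value, at most the bias of its multilinear part. That lemma is proved by iterating a further claim over the variables. Eberhard [E, Section 2] follows this route for finite abelian groups, and it is the route taken in the survey [JN].

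*Direct sums and restriction.* The shortest route I know has three steps:

1. Prove that the rank cannot increase under linear substitutions, by treating one variable at a time for forms on products $V_1\times\dots\times V_d$.
2. Prove that the rank is additive on direct sums.
3. Obtain $T+S$ from $T\oplus S$ by a linear substitution.

Kopparty, Moshkovitz and Zuiddam [KMZ, Section 4] argue this way for geometric rank. Chen and Ye [CY, Proposition 4.5] do so for analytic rank over infinite fields. The argument carries over to finite fields, so I count it as a known proof of Theorem A.

### What is new

The contribution is the proof in Section 2. Both routes above first establish a different theorem about tensors of every order, and then reduce Theorem A to it. We show that this detour is unnecessary: **Theorem A follows from its own case $d=1$ by exchanging two averages.**

The proof uses no shift, expansion, multiaffine form or triangle inequality. It also uses no direct sum or monotonicity lemma. Like the earlier proofs, it ultimately applies (1) once to each variable, and the saving is that nothing has to be built around that step. The pattern of the induction is borrowed from the usual proof of Harris's correlation inequality [H].

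Section 3 deduces Theorem B. Section 4, which is not needed for either theorem, records three by-products. These include a description of the equality case, and subadditivity for a distribution where the translation invariance and monotonicity used by the two earlier routes fail. I have not found the proof or these two statements in the literature.

## 2. Proof of Theorem A

For a subspace $U\subseteq V$, write $\operatorname{bias}_U(T)=\mathbb E_{x\in U^d}\,\chi(T(x))$. We prove that
$$
\operatorname{bias}_U(T+S)\ \ge\ \operatorname{bias}(T)\operatorname{bias}(S).\tag{3}
$$
Theorem A is the case $U=V$, after taking logarithms. The subspace adds no step to the proof and is included only for use in Theorem B(ii).

**Proof of (3).** Let $d=1$. By (1), the left side is nonnegative, and the right side is $0$ unless $T=S=0$. In that case both sides are $1$.

Let $d\ge2$, and let $x\in U$ and $y,z\in V^{d-1}$ be uniform and independent. Then
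$$
\begin{aligned}
\operatorname{bias}_U(T+S)
&=\mathbb E_x\ \operatorname{bias}_U\big(T(x,\cdot)+S(x,\cdot)\big)\\
&\ge\mathbb E_x\ \operatorname{bias}\big(T(x,\cdot)\big)\operatorname{bias}\big(S(x,\cdot)\big)&&\text{(order $d-1$)}\\
&=\mathbb E_{y,z}\ \operatorname{bias}_U\big(T(\cdot,y)+S(\cdot,z)\big)\\
&\ge\mathbb E_{y,z}\ \operatorname{bias}\big(T(\cdot,y)\big)\operatorname{bias}\big(S(\cdot,z)\big)&&\text{(order $1$)}\\
&=\operatorname{bias}(T)\operatorname{bias}(S).
\end{aligned}\tag{4}
$$
The middle equality holds because both of its sides equal $\mathbb E_{x,y,z}\,\chi\big(T(x,y)+S(x,z)\big)$. ∎

## 3. Proof of Theorem B

**(i)** By Theorem A, it suffices to show that a single product $PQ$ has bias at least $1/q$. The argument for this is standard. Name the factors so that the first variable occurs in $P$. By (2),
$$
\operatorname{bias}(PQ)\ge\Pr[Q=0]\ge 1/q.
$$
The last inequality holds because $Q$ becomes a linear form when all but one of its variables are fixed.

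**(ii)** As in [L], we restrict to $U=\operatorname{span}\{e_i:i\in A\}$. On $U^d$ we have
$$T(x^1,\dots,x^d)=\sum_{i\in A}a_i\,x^1_i\cdots x^d_i,\qquad\text{with all }a_i\ne0.$$
Put $k=d-1$ and $t=1-1/q$. Applying (3) with $S=0$, and then (2) on $U$, gives
$$
\operatorname{bias}(T)\le\operatorname{bias}_U(T)=\Pr\big[x^2_i\cdots x^d_i=0\text{ for all }i\in A\big]=(1-t^k)^{|A|}.
$$
Thus $\operatorname{arank}(T)\ge c|A|$, where $c=\lambda/\ln q$ and $\lambda=-\ln(1-t^k)$. This is Lovett's constant.

Both bounds on $c$ come from the geometric series $q(1-t^k)=1+t+\dots+t^{k-1}$, which says that
$$
\ln q-\lambda=\ln(1+t+\dots+t^{k-1}).
$$
The right side is at most $\ln k$, so $c\ge1-\frac{\log(d-1)}{\log q}$. Since $t\ge\frac12$ and $t^k\le\lambda$, the right side is also at most
$$
\sum_{j=1}^{k-1}t^j\ \le\ t^k\sum_{j=1}^{k-1}2^{k-j}\ \le\ (2^k-2)\lambda .
$$
Hence $c\ge1/(2^{d-1}-1)>2^{-d}$. ∎

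## 4. By-products

The induction step (4) uses no algebra. For functions $f,g$ on a product of two finite probability spaces, write $\operatorname{cov}(f,g)=\mathbb E[fg]-\mathbb E f\,\mathbb E g$. The step is an instance of the law of total covariance:
$$
\operatorname{cov}(f,g)=\mathbb E_x\operatorname{cov}\big(f(x,\cdot),g(x,\cdot)\big)+\mathbb E_{y,z}\operatorname{cov}\big(f(\cdot,y),g(\cdot,z)\big).
$$
To verify this identity, note that $\mathbb E_{x,y,z}\,f(x,y)g(x,z)$ occurs on the right once with each sign.

A *section* of a function of $d$ variables is obtained by fixing all variables but one. Induction on $d$ now gives the following statement.

> **(P)** Let $\Omega$ be a finite probability space. Let $\mathcal C$ be a class of functions $\Omega\to\mathbb C$ such that $\operatorname{cov}(\varphi,\psi)$ is real and nonnegative for all $\varphi,\psi\in\mathcal C$. If all sections of $f,g:\Omega^d\to\mathbb C$ lie in $\mathcal C$, then $\operatorname{cov}(f,g)\ge0$.

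**Corollary 1** ([L, Claim 1.6]). Let $X,Y\subseteq V^d$ be the sets of common zeros of two families of tensors of order $d$. Then $\Pr[X\cap Y]\ge\Pr[X]\Pr[Y]$.

*Proof.* The sections of $1_X$ and $1_Y$ are indicators of subspaces. Any two such indicators have nonnegative covariance, since $\operatorname{codim}(W\cap W')\le\operatorname{codim}W+\operatorname{codim}W'$. Apply (P). ∎

Next, fix $0<\rho<1$. Choose each coordinate of each variable independently: set it to $0$ with probability $\rho$, and otherwise choose it uniformly from $\mathbb F$. Let $b_\rho(T)$ be the mean of $\chi(T)$ under this distribution.

**Corollary 2.** For all tensors $T,S$ of order $d$, we have $b_\rho(T+S)\ge b_\rho(T)\,b_\rho(S)$.

*Proof.* A linear form $\ell$ with $w(\ell)$ nonzero coefficients has $b_\rho(\ell)=\rho^{w(\ell)}$. By averaging, $b_\rho$ is real and positive on tensors of every order. Since $w(\ell+m)\le w(\ell)+w(m)$, the class of functions $\chi\circ\ell$ satisfies the hypothesis of (P). Take $f=\chi\circ T$ and $g=\chi\circ S$. ∎

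This distribution is not translation invariant, so Lovett's shift is unavailable. Monotonicity under linear substitutions is false for it, since replacing $x_1$ by $x_1+x_2$ lowers $b_\rho$ from $\rho$ to $\rho^2$. Thus neither of those properties is needed for subadditivity.

Finally, return to the uniform distribution. Let $L_i(T)$ be the set of linear forms obtained from $T$ by fixing all variables except the $i$th.

**Corollary 3.** For $d\ge2$, equality holds in Theorem A if and only if $L_i(T)\cap L_i(S)=\{0\}$ for every $i$.

*Proof.* For $d\ge2$ these sets contain $0$ and are closed under negation. The condition is therefore equivalent to:

$(*)$ for every $i$, if $\ell\in L_i(T)$, $m\in L_i(S)$ and $\ell+m=0$, then $\ell=m=0$.

We show that $(*)$ characterizes equality for every $d\ge1$. For $d=1$ this follows from (1). For $d\ge2$, consider (4) with $U=V$. By the case $d=1$, its second inequality is tight exactly when $(*)$ holds for $i=1$. Since any variable may be listed first, equality in Theorem A implies $(*)$.

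Conversely, assume $(*)$. The second inequality is then tight. Each pair $T(x,\cdot),S(x,\cdot)$ inherits $(*)$, so the first inequality is tight by induction. ∎

For $d=2$, this is the classical criterion [MS] that the ranks of two matrices add exactly when their row spaces meet trivially and their column spaces meet trivially.

## References

[CY] Q. Chen and K. Ye, *Geometry of multilinear varieties over infinite fields and its applications*, arXiv:2605.04859 (2026).

[E] S. Eberhard, *Biased multilinear maps of abelian groups*, arXiv:2108.01580 (2021).

[GW] W. T. Gowers and J. Wolf, *Linear forms and higher-degree uniformity for functions on $\mathbb F_p^n$*, Geom. Funct. Anal. 21 (2011), 36–69.

[H] T. E. Harris, *A lower bound for the critical probability in a certain percolation process*, Proc. Cambridge Philos. Soc. 56 (1960), 13–20.

[JN] M. Juvekar and A. Nadjimzadah, *Notions of tensor rank*, arXiv:2210.01183 (2022).

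[KMZ] S. Kopparty, G. Moshkovitz and J. Zuiddam, *Geometric rank of tensors and subrank of matrix multiplication*, Discrete Analysis 2023:1; arXiv:2002.09472.

[KZ] D. Kazhdan and T. Ziegler, *Approximate cohomology*, Selecta Math. 24 (2018), 499–509.

[L] S. Lovett, *The analytic rank of tensors and its applications*, Discrete Analysis 2019:7; arXiv:1806.09179.

[MS] G. Marsaglia and G. P. H. Styan, *When does rank(A+B) = rank(A) + rank(B)?*, Canad. Math. Bull. 15 (1972), 451–452.
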